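\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Exact stability for \(t\)-intersecting families of permutations, for all \(t\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family \(\cA\subset S_n\) is \emph{\(t\)-intersecting} if every two of its members take the same value at \(t\) or more points. Ellis found the largest such family not contained in a coset of the stabilizer of \(t\) points when \(n\) is large in terms of \(t\), and Wen and Lv extended his theorem to \(n\ge 400t\). We solve this problem for every \(t\), once \(n\) exceeds an absolute constant. Ellis's family is optimal up to \(t=\frac{e-1}{2e-1}n+O(1)\), and is then overtaken by the Frankl families
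\[\cF_r=\{\sigma\in S_n:\ \sigma\text{ moves at most }r\text{ points of }[t+2r]\}.\]
More strongly, we determine for every \(t\) the largest \(t\)-intersecting families that lie in no double translate of any \(\cF_r\). This is an exact form of the asymptotic stability theorem of Keller, Kupavskii, Lifshitz and Sheinfeld, and our proof is independent of theirs. It rests on a rough stability result: every \(t\)-intersecting family is almost contained in a \(t\)-intersecting union of boundedly many balls of the cube \(\{0,1\}^{n\times n}\). We prove a corresponding exact result for the alternating group whenever \(n-t\) exceeds an absolute constant.
\end{abstract}

\section{Introduction}

Two permutations in \(S_n\) are said to \emph{\(t\)-intersect} if they agree at \(t\) or more points of \([n]=\{1,\ldots,n\}\). A family is \emph{\(t\)-intersecting} if all pairs of its members do so. A \emph{copy} of \(\cA\subset S_n\) is a double translate \(\pi\cA\tau\) with \(\pi,\tau\in S_n\). The basic examples of \(t\)-intersecting families are the copies of the \emph{Frankl families}
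\[\cF_r=\{\sigma\in S_n:\ \sigma\text{ moves at most }r\text{ points of }[t+2r]\}\qquad(0\le r\le (n-t)/2).\]
The copies of \(\cF_0\) are called \emph{\(t\)-cosets}. We write \(M=\max_r|\cF_r|\), and \(d_k\) for the number of derangements of \(k\) points.

Ellis, Friedgut and Pilpel \cite{EFP} proved the conjecture of Deza and Frankl \cite{DF} that a \(t\)-intersecting family has at most \((n-t)!\) members if \(n\) is large in terms of \(t\). They conjectured that the maximum is \(M\) for all \(n\) and \(t\). Again for \(n\) large in terms of \(t\), Ellis \cite{Ellis} showed that the largest \(t\)-intersecting families not contained in a \(t\)-coset are the copies of
\[\cD=\{\sigma\in\cF_0:\ \sigma\text{ fixes a point greater than }t+1\}\cup\{(i\ t+1):i\in[t]\},\]
which has \((n-t)!-d_{n-t}-d_{n-t-1}+t\) members.

Following work in \cite{EL,KZ,KLMS,Kup,Sae}, Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} proved the conjecture of \cite{EFP} for all \(t\) and all \(n\) above an absolute constant. They also showed that a \(t\)-intersecting family lying in no copy of a Frankl family has size at most \((1-1/e+o(1))M\). The best exact stability result we know of is due to Wen and Lv \cite{WL}, who proved Ellis's theorem, together with cross-intersecting versions, for \(n\ge400t\). They also noted that it fails for large \(n\) if \(t/n\) tends to a limit between \(\frac{e-1}{2e-1}\) and \(1\).

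In this paper we obtain exact stability for all \(t\). Let \(\cE_0=\{(i\ t+1):i\in[t]\}\), and for \(r\ge1\) let \(\cE_r\) consist of the permutations whose set of moved points is exactly \([r+1]\). Define
\[\cH_r=\cE_r\cup\{\sigma\in\cF_r:\ \sigma\ t\text{-intersects every member of }\cE_r\}.\]
Then \(\cH_0=\cD\), and we will see that
\begin{equation}\label{eq:sizeH}
|\cH_r|=|\cF_r|-\binom{t+r-1}{r}d_{n-t-r}+d_{r+1}\qquad(r\ge1).
\end{equation}
Our main result (Theorem \ref{thm:main}) holds for all \(n\) above an absolute constant and all \(t\le n-4\). It says that the largest \(t\)-intersecting families lying in no copy of a Frankl family are the copies of the largest \(\cH_r\), with one further extremal family when \(t=n-5\). For \(t\ge n-3\), every \(t\)-intersecting family lies in a copy of a Frankl family.

It follows (Corollary \ref{cor:nontrivial}) that the largest \(t\)-intersecting family not contained in a \(t\)-coset is always one of \(\cD,\cF_1,\cF_2,\ldots\), and that it is \(\cD\) exactly when \(|\cD|\ge|\cF_1|\). The complete intersection theorem of \cite{KKLS} follows as well; we do not use it. In Section \ref{sec:alt} we treat the alternating group for all \(t\) with \(n-t\) above an absolute constant. There, exact stability was known for \(n\ge400t\) \cite{Ellis,WL}.

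We do not compute these absolute constants. Finitely many symmetric groups therefore remain, as in \cite{KKLS}, and the explicit range of \cite{WL} includes some values of \(n\) that we do not reach.

For families of sets, the corresponding results are the Hilton--Milner theorem \cite{HM} and the complete nontrivial-intersection theorem of Ahlswede and Khachatrian \cite{AK}. Closer still is Frankl's stability theorem \cite{Frankl} for subsets of the cube with given diameter. Indeed, our starting point is that the copies of the Frankl families are exactly the balls of radius \(n-t\) when \(S_n\) is placed in the cube \(\{0,1\}^{n\times n}\).

We use the spread approximation method of Kupavskii and Zakharov \cite{KZ}, from which Lemmas \ref{lem:pair} and \ref{lem:extract} are adapted. The idea of iterating the approximation comes from \cite{Kup,KKLS}, and the sunflower step is a form of the peeling used in these papers. In \cite{KKLS}, a permutation is encoded by its moved points and their images, which amounts to taking its symmetric difference with the identity. Our new ingredient is to take symmetric differences with an arbitrary partial permutation, and to move this centre as the approximation improves. One short argument then gives rough stability for all \(t\). The passage to exact stability follows the plan of \cite{Ellis}: we weigh the permutations gained outside a ball against those lost inside it.

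\section{Background}

We quote three results. A non-empty family \(\cG\) of sets is \emph{\(\theta\)-spread} if every set \(X\) is contained in at most \(\theta^{-|X|}|\cG|\) of its members. The first result is the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, in its sharpened form (see \cite{FKNP,KZ}).

\begin{theorem}\label{thm:spread}
There is an absolute constant \(L\) with the following property. Let \(\cG\) be a \(\theta\)-spread family of subsets of a finite set \(\Omega\), each of size at most \(\ell\), where \(\ell\ge2\) and \(\theta\ge L\log\ell\). Then a uniformly random subset of \(\Omega\) contains a member of \(\cG\) with probability greater than \(1/2\).
\end{theorem}

\begin{theorem}[Erd\H{o}s and Rado \cite{ER}]\label{thm:sunflower}
Among any more than \(\ell!(p-1)^\ell\) sets of size \(\ell\), there are \(p\) whose pairwise intersections all equal the same set.
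\end{theorem}

\begin{theorem}[Hilton and Milner \cite{HM}]\label{thm:HM}
Let \(k\ge3\) and \(n>2k\). Up to relabelling, the largest intersecting families of \(k\)-subsets of \([n]\) with no common point are \(\{[k]\}\cup\{G:n\in G,\ G\cap[k]\ne\emptyset\}\) and, if \(k=3\), also \(\{G:|G\cap[3]|\ge2\}\).
\end{theorem}

\subsection*{Permutations as points of a cube}

Throughout, \(t\ge1\) and \(u=n-t\). We call the elements of \([n]^2\) \emph{cells}, and identify \(\sigma\in S_n\) with the set of cells \((i,\sigma(i))\). The \emph{distance} between two sets of cells is the size of their symmetric difference. Thus \(\sigma\) and \(\pi\) \(t\)-intersect if and only if \(|\sigma\sd\pi|\le2u\).

A \emph{matching} is a set of cells with no two in the same row or column. If \(C\) is a matching of size \(n-s\), and \(\sigma\) misses exactly \(j\) of its cells, then \(|\sigma\sd C|=s+2j\). By a \emph{ball of type \((s,r)\)} we mean a family
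\[B(C,\rho)=\{\sigma\in S_n:|\sigma\sd C|\le\rho\},\]
where \(C\) is a matching of size \(n-s\), \(r\ge0\) is an integer, and \(\rho=s+2r\le u\). The balls of type \((u-2r,r)\) are precisely the copies of \(\cF_r\).

\subsection*{The sizes of balls}

Let \(d(N,i)\) be the number of permutations of \(N\) points avoiding a given matching of \(i\) cells. Then \(d(N,i)\ge d(N,N)=d_N\ge N!/3\) for \(N\ge2\), and \(d(N,i)=d(N,i+1)+d(N-1,i)\) for \(i<N\).

Consider a ball of type \((s,r)\), and put \(m=n-s\); note that \(m>2r\). Exactly \(\binom mr d(s+r,r)\) of its members are at distance \(s+2r\) from the centre. The whole ball has size at most
\[w(s,r):=\binom{n-s}{r}(s+r)!,\]
since each member contains all but some \(r\) cells of the centre. We have
\begin{gather}
\frac{w(s+1,r)}{w(s,r)}=\frac{(s+r+1)(m-r)}{m}\ge\max\Big(1,\frac{s+r+1}2\Big),\label{eq:r1}\\
\frac{w(s,r)}{w(s+1,r-1)}=\frac mr,\label{eq:r2}\\
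\frac{w(s-2,r+1)}{w(s,r)}=\frac{(m+2)(m+1)}{(r+1)(m-r+1)(s+r)}.\label{eq:r3}
\end{gather}
For \(0\le\rho\le u\), let \(W(\rho)=\max\{w(s,r):s+2r=\rho\}\).

\begin{lemma}\label{lem:growth}
If \(n\ge32\) and \(u\ge3\), then \(M\le W(u)\le3M\) and \(W(u-1)\le4W(u)/u\). Moreover, \(W(u-k)\le(n/2)^{-(k-1)/2}W(u)\) for \(0\le k\le u\).
\end{lemma}

\begin{proof}
The first statement follows from the counts above. By \eqref{eq:r1}, \(W\) is non-decreasing and \(W(\rho+1)\ge\frac{\rho+2}4W(\rho)\), which gives the second. Also \(w(s,r+1)\ge(n-s-r)w(s,r)\). Hence
\[W(\rho+2)\ge\max(n-\rho,\rho^2/16)\,W(\rho)\ge(n/2)W(\rho),\]
which gives the third.
\end{proof}

\section{Stability}

We begin with rough stability.

\begin{theorem}\label{thm:balls}
For every \(K\in\mathbb N\) there is a \(J\) such that the following holds for \(n\) sufficiently large depending only on \(K\), and all \(t\le n-3\). If \(\cA\subset S_n\) is \(t\)-intersecting, then there are at most \(J\) balls \(B(C_i,u-k_i)\), with \(k_i\ge0\) and
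\begin{equation}\label{eq:compatible}
|C_i\sd C_j|\le k_i+k_j\quad\text{for all }i,j,
\end{equation}
whose union contains all but at most \(n^{-K}M\) members of \(\cA\).
\end{theorem}

By \eqref{eq:compatible} and the triangle inequality, the union of these balls is \(t\)-intersecting. If some \(k_i\) is zero, then the \(i\)th ball is a copy of a Frankl family and contains all the others. If not, then Lemma \ref{lem:growth} gives \(|\cA|\le JW(u-1)+M/n\le(12J+1)M/u\). So we obtain the following extension of the rough stability theorem of \cite{Ellis}.

\begin{corollary}
With \(K,J,n,t\) as above, if \(\cA\subset S_n\) is \(t\)-intersecting and \(|\cA|>(12J+1)M/(n-t)\), then some copy of a Frankl family contains all but at most \(n^{-K}M\) members of \(\cA\).
\end{corollary}

To prove Theorem \ref{thm:balls}, fix a \(t\)-intersecting family \(\cA\), let \(n\) be large, and put \(\theta=n^{1/20}\). A non-empty subfamily \(\cG\subset\cA\) is a \emph{cluster with centre \(C\subset[n]^2\) and deficit \(k\)} if the sets \(\sigma\sd C\) \((\sigma\in\cG)\) all have size \(u-k\) and form a \(\theta\)-spread family. Each cell of \(C\) is missed by at most a \(1/\theta\) fraction of \(\cG\). So any two cells of \(C\) lie in a common permutation, and \(C\) is a matching.

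\begin{lemma}\label{lem:pair}
Two clusters, possibly equal, with centres \(C,C'\) and deficits \(k,k'\) satisfy \((1-8/\theta)|C\sd C'|\le k+k'\). In particular, deficits are non-negative.
\end{lemma}

\begin{proof}
Let \(D=C\sd C'\). As \(\sigma\) ranges over the first cluster, the sets \(\sigma\sd C\) contain on average at most \(|D|/\theta\) cells of \(D\). So at least half of them contain at most \(2|D|/\theta\) such cells. These form a \((\theta/2)\)-spread family of sets of size at most \(2n\). The same holds for the second cluster.

Apply Theorem \ref{thm:spread} to a random subset of \([n]^2\) and to its complement. We obtain disjoint sets \(P=\sigma\sd C\) and \(P'=\sigma'\sd C'\), one from each of these two families. Then
\[2u\ge|\sigma\sd\sigma'|=|(P\cup P')\sd D|\ge(u-k)+(u-k')+|D|-8|D|/\theta.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:extract}
Let \(\cG\subset\cA\) have at least \(n^{-K-1}W(u)\) members, all within distance \(u+\delta\) of a matching \(C_0\), where \(\delta\ge0\). Then \(\cG\) contains a cluster of deficit at most \(\delta/8+K'\), where \(K'=3K+10\).
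\end{lemma}

\begin{proof}
Choose \(\cG_0\subset\cG\) of size at least \(|\cG|/(n+1)\) whose members are all at the same distance from \(C_0\). For \(X\subset[n]^2\), let \(\cG_X=\{\sigma\in\cG_0:X\subset\sigma\sd C_0\}\). Choose \(X\) to maximize \(\theta^{|X|}|\cG_X|\), and put \(C=C_0\sd X\). For \(\sigma\in\cG_X\) we have \(\sigma\sd C=(\sigma\sd C_0)\setminus X\). By maximality, \(\cG_X\) is a cluster with centre \(C\), and \(|\cG_X|\ge\theta^{-|X|}|\cG_0|\).

If \(k\) is its deficit, then \(|X|\le\delta+k\) and \(\cG_X\subset B(C,u-k)\). By Lemma \ref{lem:growth},
\[n^{-K-3}\theta^{-\delta-k}W(u)\le|\cG_X|\le(n/2)^{-(k-1)/2}W(u).\]
We may assume that \(k\ge1\) and \(n/2\ge n^{9/10}\). Then \(9(k-1)\le20(K+3)+\delta+k\), so \(k\le\delta/8+K'\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Suppose that a subfamily of \(\cA\) lies within distance \(u+\delta\) of some matching. Use Lemma \ref{lem:extract} to remove clusters from it until fewer than \(n^{-K-1}W(u)\) permutations remain, and discard these. All the clusters have deficit at most \(\kappa=\delta/8+K'\). By Lemma \ref{lem:pair}, a member of a cluster of deficit \(k'\) is within distance
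\[u-k'+\tfrac32(k+k')\le u+2\kappa\]
of the centre of a cluster of deficit \(k\). So the union of the clusters satisfies our supposition with \(\delta\) replaced by \(\delta/4+2K'\), and we may repeat the process on this union.

We start with \(\cA\) itself and \(\delta=u\), taking any member of \(\cA\) as the matching. After \(\lceil\log_4n\rceil\) rounds we have \(\delta\le8K'\). One more round gives clusters of deficit at most \(2K'\). In all we have discarded at most \((\lceil\log_4n\rceil+1)n^{-K-1}W(u)\le n^{-K}M\) permutations. As distances are integers and \(n\) is large, Lemma \ref{lem:pair} shows that the final centres and deficits satisfy \eqref{eq:compatible}.

It remains to bound the number of balls. Consider all systems of balls \(B(C_i,u-k_i)\) that cover the final clusters and satisfy \eqref{eq:compatible} and \(0\le k_i\le2K'\). Choose one with the fewest balls, and let \(C_0\) be one of its centres. The sets \(C_i\sd C_0\) have size at most \(4K'\).

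Suppose the number of balls exceeds a suitable \(J=J(K)\). By Theorem \ref{thm:sunflower}, there are then \(p=8K'+3\) balls, with centres \(C_1,\ldots,C_p\) say, such that \(k_1=\cdots=k_p=k\) and the sets \(C_i\sd C_0\) have equal size and a common pairwise intersection \(Z\). Put \(C^*=C_0\sd Z\). The sets \(C_i\sd C^*\) \((1\le i\le p)\) are pairwise disjoint and have the same size \(a\ge1\). Any two cells of \(C^*\) lie in a common \(C_i\), so \(C^*\) is a matching. Also \(2a=|C_1\sd C_2|\le2k\).

For any ball \(B(C',u-k')\) of the system we have \(|C'\sd C^*|\le8K'\). So \(C'\sd C^*\) is disjoint from \(C_i\sd C^*\) for some \(i\in[p]\), and
\[|C'\sd C^*|=|C'\sd C_i|-a\le k'+(k-a).\]
Hence the single ball \(B(C^*,u-(k-a))\), which contains all \(p\) balls, can replace them. This contradicts minimality.
\end{proof}

We turn to exact stability. Let \(h=\max_r|\cH_r|\), and let \(\cT\) consist of the identity, all transpositions, and all 3-cycles moving at least two of the points \(1,2,3\).

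\begin{theorem}\label{thm:main}
There is an absolute constant \(n_0\) such that the following holds for all \(n\ge n_0\) and \(1\le t\le n-4\). If \(\cA\subset S_n\) is \(t\)-intersecting and lies in no copy of a Frankl family, then \(|\cA|\le h\). The families attaining this bound are exactly the copies of those \(\cH_r\) with \(|\cH_r|=h\) and, when \(t=n-5\), the copies of \(\cT\). Moreover, \(|\cH_r|<|\cF_r|\) whenever \(|\cH_r|=h\).
\end{theorem}

First we describe \(\cH_r\) more concretely. Let \(u\ge4\). Given \(r\), we write
\[s=u-2r,\quad m=t+2r,\quad N=s+r,\quad w=w(s,r),\quad z=\binom{m-r-1}{r}.\]
Note that \(N\ge u/2\). Let \(C=\{(i,i):i\in[m]\}\) and \(S=[n]\setminus[m]\), so that \(\cF_r=B(C,u)\). Let \(Q_0=\{(x,x):x\in S\}\), except that we omit \((t+1,t+1)\) when \(r=0\).

The \emph{boundary} of \(\cF_r\) is the set of permutations at distance exactly \(u\) from \(C\). A boundary permutation \(\sigma\) moves a set \(R=R(\sigma)\) of exactly \(r\) points of \([m]\), and permutes \(R\cup S\). Put
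\[Y(\sigma)=|R\cap[r+1]|+|\sigma\cap Q_0|.\]
Let \(g\) and \(g_1\) count the boundary permutations with \(Y\ge1\) and with \(Y=1\) respectively.

Suppose \(\pi\) moves a set \(X\) of \(r+j\) points of \([m]\), where \(j\ge1\), and put \(Q=\pi\cap S^2\). Then \(|\pi\sd C|=u+2j\). Every cell of \(\pi\) outside \(C\cup Q\) has a coordinate in \(X\); call these cells \emph{stray}. A boundary permutation \(\sigma\) \(t\)-intersects \(\pi\) if and only if \(|(\sigma\sd C)\cap(\pi\sd C)|\ge j\), that is,
\begin{equation}\label{eq:meet}
|R\cap X|+|\sigma\cap Q|+\#\{\text{stray cells of }\pi\text{ in }\sigma\}\ge j.
\end{equation}
If \(j=1\), this says that \(R\cap X\ne\emptyset\) or \(\sigma\cap Q\neq\emptyset\), because \(\sigma\) can contain a stray cell only if \(R\) meets \(X\). Also, if \(j=1\), the non-boundary members of \(\cF_r\) all \(t\)-intersect \(\pi\), by the triangle inequality.

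It follows that each member of \(\cE_r\) \(t\)-intersects all of \(\cF_r\) except the boundary permutations with \(Y=0\). There are \(zd_N\) of these if \(r\ge1\), which proves \eqref{eq:sizeH}, and \(d_u+d_{u-1}\) if \(r=0\). Two members of \(\cE_r\) differ at no more than \(\max(3,r+1)\le u\) points, so \(\cH_r\) is \(t\)-intersecting.

\begin{lemma}\label{lem:sharp}
Let \(r\le t\). If \(u\) is sufficiently large, or if \(r=\lfloor u/2\rfloor\ge2\), then \(\cH_r\) lies in no copy of a Frankl family. When \(u\) is sufficiently large, the same holds for the set of members of \(\cH_r\) of a given parity, provided it meets \(\cE_r\).
\end{lemma}

\begin{proof}
It suffices to find boundary permutations \(\sigma_1,\sigma_2,\sigma_3\) with \(Y\ge1\) for which the sets \(P_i=\sigma_i\sd C\) are pairwise disjoint. Indeed, if all three lie in \(B(C',u)\), then for \(i\ne j\),
\[2u\ge|\sigma_i\sd C'|+|\sigma_j\sd C'|=2u+2|(C\sd C')\setminus(P_i\cup P_j)|.\]
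This forces \(C'=C\), and \(B(C,u)\) is disjoint from \(\cE_r\).

Choose disjoint \(r\)-sets \(R_1,R_2,R_3\subset[m]\), with \(i\in R_i\) if \(r\ge2\). If \(r=\lfloor u/2\rfloor\), then \(|S|\le1\), and we may take \(\sigma_i\) to be a cycle on \(R_i\cup S\).

If \(u\) is large, we choose in turn permutations \(\sigma_i\) of \(R_i\cup S\), no two sharing a cell of \(S^2\). We require \(\sigma_i\) to fix no point of \(R_i\cup S\) if \(r\ge2\), and only the point \(n+1-i\) if \(r\le1\). At each step we need a permutation of at least \(N-1\) points avoiding at most three cells in each row and column, and Hall's theorem supplies one. The value at a given row can be exchanged with the value at all but at most six other rows, so either parity can be obtained.
\end{proof}

We next need some estimates for large \(u\).

\begin{lemma}\label{lem:count}
For every \(\Lambda>0\) there is a \(c>0\) such that, if \(u\) is sufficiently large depending on \(\Lambda\) and \(ru\le\Lambda m\), then
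\[zN!\ge cw\qquad\text{and}\qquad g_1\ge cw\Big(\frac{r^2}m+\frac su\Big).\]
If \(r\geq1\), then at least \(cwr^2/m\) of the permutations counted by \(g_1\) fix no point of \(S\).
\end{lemma}

\begin{proof}
If \(r=0\), then \(zN!=w=u!\) and \(g_1\ge(u-1)d_{u-1}\ge w/4\). Let \(r\ge1\). Since \((r+1)/(m-r)\le4r/m\le1/2\), we have
\[z\Big/\binom mr\ge\Big(1-\frac{r+1}{m-r}\Big)^r\ge e^{-8r^2/m}\ge e^{-4\Lambda}.\]
Counting separately the permutations with no fixed point and with one fixed point in \(S\) gives
\[g_1=(r+1)\binom{m-r-1}{r-1}d_N+szd_{N-1}=z\Big(\frac{r(r+1)}{m-2r}d_N+sd_{N-1}\Big),\]
and the lemma follows.
\end{proof}

Let \(W^*=\max\{w(s',r'):s'+2r'=u-1,\ s'\ge1\}\). By \eqref{eq:r1}, every ball of radius less than \(u\) has size at most \(W^*\), unless \(u\) is odd and the ball has type \((0,(u-1)/2)\).

\begin{lemma}\label{lem:estimates}
There are absolute constants \(c_0,\Lambda>0\) such that, for any \(J\) and for \(u\) sufficiently large depending on \(J\):
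\begin{enumerate}
\item[(i)] \(h\ge c_0uW^*\) and \(W^*\ge\max(M/n,n^6)\);
\item[(ii)] if \(u\) is odd, then \(h>|B(\Id,u-1)|+(J+1)W^*\);
\item[(iii)] if \(r\) satisfies \(w\ge h/2\), then \(ru\le\Lambda m\);
\item[(iv)] if \(|\cH_r|=h\), then \(r\le t\) and \(|\cH_r|<|\cF_r|\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \((s',r')\) attain \(W^*\), and put \(m'=n-s'\). If \(r'\ge1\), then \(w(s',r')\ge w(s'+2,r'-1)\), so \eqref{eq:r3} gives \(r'(s'+r'+1)\le2m'\). Thus \(r'u\le4m'\) in all cases.

If \(s'\ge u/3\), take \((s,r)=(s'+1,r')\). Then \(ru\le8m\), and \(w\ge uW^*/4\) by \eqref{eq:r1}. Lemma \ref{lem:count} gives \(g_1\ge cuW^*/12\). If \(s'<u/3\), then \(r'\ge u/4\), and we take \((s,r)=(s'-1,r'+1)\). Again \(ru\le8m\), and \(w=mW^*/r\) by \eqref{eq:r2}. Lemma \ref{lem:count} gives \(g_1\ge crW^*\ge cuW^*/4\). Since \(h\ge g_1\), the first inequality follows.

For \(s+2r=u\), we have \(w\le n\,w(s-1,r)\) if \(s\ge2\), and \(w\le n\,w(s+1,r-1)\) if \(s\le1\). So \(M\le nW^*\). Finally, \(W^*\ge w(u-15,7)=\binom{t+15}{7}(u-8)!\ge n^6\), since one of \(t,u\) is at least \(n/2\).

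(ii) Write \(u=2q+1\). If \(|B(\Id,u-1)|\le c_0uW^*/2\), we are done by (i). Otherwise, \eqref{eq:r3} gives
\[\frac{c_0u}2<\frac{w(0,q)}{w(2,q-1)}\le\frac{2n}{q^2},\]
so \(n\ge2u^2\). The ratio \eqref{eq:r3} then exceeds 1 whenever \(s+2r=u-1\) and \(s\geq 2\), so \(W^*=w(2,q-1)\). The family \(\cH_q\) contains \(B(\Id,u-1)\). By the last part of Lemma \ref{lem:count} and \eqref{eq:r2}, it also contains at least \(c\,w(1,q)q^2/(n-1)=cqW^*\) permutations moving \(q+1\) points. This proves (ii).

(iii) If \(r\ge1\), then \(c_0uW^*/2\le w\le mW^*/r\) by (i) and \eqref{eq:r2}. So we may take \(\Lambda=2/c_0\).

(iv) If \(r=0\), then \(|\cE_r|\le n\le n^{-5}h\). If \(r\ge1\), then \(|\cE_r|\le(r+1)!\le(r+1)w/m\). Since \(h\le w+|\cE_r|\), we get \(w\ge h/2\) in both cases. By (iii), \(ru\le\Lambda(t+2r)\), so \(r\le t\). Moreover \(|\cE_r|=O(w/u)\), whereas \(|\cF_r\setminus\cH_r|\ge zd_N\ge cw/3\) by Lemma \ref{lem:count}.
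\end{proof}

\begin{proposition}\label{prop:large}
There is an absolute constant \(u_0\) such that the conclusions of Theorem \ref{thm:main} hold whenever \(n-t\ge u_0\).
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:sharp} and \ref{lem:estimates}(iv), each \(\cH_r\) of size \(h\) lies in no copy of a Frankl family and is smaller than \(\cF_r\). Now let \(\cA\) be \(t\)-intersecting, lie in no such copy, and have \(|\cA|\ge h\). We must show that \(\cA\) is a copy of some \(\cH_r\).

Apply Theorem \ref{thm:balls} with \(K=4\), and suppose first that every \(k_i\) is positive. Distinct permutations are at distance at least 4, so by \eqref{eq:compatible} at most one of the balls has type \((0,(u-1)/2)\). The other balls and the uncovered permutations contribute at most \((J+1)W^*\) in total. Lemma \ref{lem:estimates}(i) and (ii) give \(|\cA|<h\), a contradiction.

So, after a double translation, there is an \(r\) for which \(\Pi=\cA\setminus\cF_r\) satisfies
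\[0<|\Pi|\le n^{-4}M\le n^{-3}h.\]
Then \(w\ge|\cF_r|\ge h/2\). By Lemma \ref{lem:estimates}(iii), \(ru\le\Lambda m\), so Lemma \ref{lem:count} applies. Let \(\cZ\) be the set of boundary permutations in \(\cA\). Since \(|\cA|\ge|\cH_r|\), and \(\cH_r\) contains all the non-boundary members of \(\cF_r\), we have
\begin{equation}\label{eq:key}
|\cZ|\ge g-|\Pi|\ge g-3n^{-3}w.
\end{equation}
In each of the three claims below, failure will give \(|\cZ|\le g-c'w/n\) for an absolute constant \(c'>0\), contradicting \eqref{eq:key}.

Take \(\pi\in\Pi\), with \(X\), \(j\) and \(Q\) as in \eqref{eq:meet}. Conjugating by a permutation of \([m]\), or multiplying on either side by a permutation of \(S\), preserves \(C\). So we may assume that \([r+1]\subset X\) and \(Q\subset Q_0\). (If \(r=0\) and \(j=1\), then \(|Q|=s-1\). If \(r=0\) and \(j\ge2\), then \(Q\) may have \(s\) cells. In that one case we arrange only that \(Q\) lies on the diagonal of \(S^2\).)

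\medskip\noindent\textit{Claim 1: \(j=1\).}

Suppose \(j\ge2\). If \(r=0\), each member of \(\cZ\) contains two cells of \(Q\). So \(|\cZ|\le\binom u2(u-2)!=w/2\), whereas \(g=u!-d_u-d_{u-1}\ge0.6w\).

Now let \(r\ge1\). Let \(Y'(\sigma)\) be \(|R\cap(X\setminus[r+1])|\) plus the number of stray cells of \(\pi\) in \(\sigma\). A given point of \([m]\) is moved by at most \((r/m)w\) boundary permutations. A given stray cell lies in at most \((r/m)w/N\) of them, and there are at most \(2(r+j)\) stray cells. Summing over the boundary,
\[\sum_\sigma Y'(\sigma)\le\frac{rw}m\Big(j-1+\frac{2(r+j)}N\Big)\le5(j-1)\frac{rw}m.\]
By \eqref{eq:meet}, each \(\sigma\in\cZ\) has \(Y+Y'\ge j\), and so has \(Y\ge2\) or \(Y'\ge j-1\). Hence
\[|\cZ|\le g-g_1+5rw/m.\]
If \(r\ge u/4\), then \(r/m\le(4/u)r^2/m\). Otherwise \(s\ge u/2\), and \(r/m\le\Lambda/u\le(2\Lambda/u)(s/u)\). In both cases Lemma \ref{lem:count} gives \(5rw/m\le g_1/2\) for large \(u\). It also gives \(g_1\ge cw/n\), so \(|\cZ|\le g-cw/(2n)\).

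\medskip\noindent\textit{Claim 2: \(Q=Q_0\), and so \(\pi\in\cE_r\).}

By Claim 1, \(X=[r+1]\), and every member of \(\cZ\) has \(Y\ge1\). Suppose \((x,x)\in Q_0\setminus Q\). Consider the boundary permutations with \(R\cap[r+1]=\emptyset\) whose only fixed point in \(S\) is \(x\). They have \(Y=1\) but do not \(t\)-intersect \(\pi\). There are \(zd_{N-1}\ge cw/(3n)\) of them, as required.

\medskip\noindent\textit{Claim 3: \(\Pi\subset\cE_r\).}

Let \(\pi'\in\Pi\), with corresponding sets \(X'\) and \(Q'\). Claims 1 and 2, applied to \(\pi'\) after its own normalization, show that \(|X'|=r+1\) and \(|Q'|=|Q_0|\). If \(\pi'\notin\cE_r\), then one of two cases occurs.

In the first case there is a cell \(e\in Q_0\setminus Q'\). We take the boundary permutations which contain \(e\), avoid \(Q'\), and have \(R\cap X'=\emptyset\). There are at least \(zd_{N-1}\) of them.

In the second case \(r\ge1\) and there is a point \(x\in[r+1]\setminus X'\). We take the boundary permutations which avoid \(Q'\) and have \(x\in R\) and \(R\cap X'=\emptyset\). There are \(\binom{m-r-2}{r-1}d_N\ge zd_N/n\) of them.

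Either way, we have found at least \(cw/(3n)\) boundary permutations with \(Y\ge1\) that do not \(t\)-intersect \(\pi'\). This proves the claim.

\medskip
Thus \(\cA\subset\cH_r\). As \(|\cA|\ge h\), we conclude that \(\cA=\cH_r\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:large}, we may fix \(u\) with \(4\le u<u_0\) and let \(n\to\infty\). Put \(q=\lfloor u/2\rfloor\ge2\) and \(\beta=\binom n{q-1}\). A ball of type \((s,r)\) has size \(d(s+r,r)\binom nr+O(n^{r-1})\). So \(|\cH_r|=O(n^r)\) for \(r\ge1\), while \(|\cH_0|=n+O(1)\). If \(u\) is odd, then \(|\cH_q|\ge d_q\binom nq\). If \(u\) is even, then \eqref{eq:sizeH} gives
\[|\cH_q|=\big((q+1)d_q+d_{q-1}+o(1)\big)\beta,\qquad|\cH_{q-1}|=\big(2d_q+d_{q-1}+o(1)\big)\beta.\]
In both cases, \(h\) is attained only at \(r=q\). By \eqref{eq:sizeH}, \(|\cH_q|<|\cF_q|\), and by Lemma \ref{lem:sharp}, \(\cH_q\) lies in no copy of a Frankl family.

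Let \(\cA\) be \(t\)-intersecting, lie in no such copy, and have \(|\cA|\ge|\cH_q|\). Apply Theorem \ref{thm:balls} with \(K=u_0\). Since \(M\le n^u\), the balls cover all of \(\cA\), and so every \(k_i\) is positive. By \eqref{eq:compatible},
\begin{equation}\label{eq:near}
|\pi\sd C_i|\le u+k_i\quad\text{for all }\pi\in\cA\text{ and all }i.
\end{equation}

\medskip\noindent\textit{Case 1: \(u=2q+1\).}

As \(|\cA|\) has order \(n^q\), one of the balls has type \((0,q)\). We may assume that its centre is \(\Id\). By \eqref{eq:near}, each member of \(\cA\) moves at most \(q+1\) points. Let \(\cG\) be the family of \((q+1)\)-sets that occur as the set of moved points of a member of \(\cA\). It is intersecting, since \(2q+2>u\). No point belongs to all its members, since otherwise \(\cA\) would lie in a copy of \(\cF_q\). Also
\[|\cA|\le|B(\Id,u-1)|+d_{q+1}|\cG|.\]
The family \(\cH_q\) consists of \(B(\Id,u-1)\) and all permutations whose set of moved points lies in the first family of Theorem \ref{thm:HM}, with \(k=q+1\). So that theorem shows that \(|\cA|=|\cH_q|\), and that \(\cA\) is a copy of \(\cH_q\) or, if \(q=2\), of \(\cT\).

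Conversely, let \(u=5\). Then \(\cT\) is \(t\)-intersecting and has size \(|\cH_2|\). Suppose \(\cT\subset B(C',5)\). Then \(|C'\sd\Id|\le5\), so some transposition is at distance \(4+|C'\sd\Id|\) from \(C'\). Hence \(C'=\Id\setminus\{(x,x)\}\) for some \(x\). But \(\cT\) contains a 3-cycle fixing \(x\), which is at distance 7 from \(C'\). So \(\cT\) lies in no copy of a Frankl family.

\medskip\noindent\textit{Case 2: \(u=2q\).}

A ball of type \((1,q-1)\) has size \((d_q+d_{q-1}+o(1))\beta\), and one of type \((0,q-1)\) has size \((d_{q-1}+o(1))\beta\). All our other balls have size \(o(\beta)\). By \eqref{eq:compatible}, the centres of two balls of type \((0,q-1)\) are permutations differing by a transposition. So by parity there are at most two such balls. Since
\[2d_q+4d_{q-1}<(q+1)d_q+d_{q-1}\qquad(q\ge2),\]
there must be three balls of type \((1,q-1)\). Their centres \(C_1,C_2,C_3\) have size \(n-1\) and are pairwise at distance 2. Therefore \(C_i=C^*\sd\{e_i\}\) for distinct cells \(e_1,e_2,e_3\) and a matching \(C^*\) of size \(n\) or \(n-2\).

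The ball \(B(C^*,u)\) is a copy of a Frankl family, so \(\Pi=\cA\setminus B(C^*,u)\) is non-empty. By \eqref{eq:near} and parity, each \(\pi\in\Pi\) has \(|\pi\sd C^*|=u+2\) and \(e_1,e_2,e_3\in\pi\sd C^*\). If \(|C^*|=n-2\), then \(\pi\) contains three cells in the two rows missed by \(C^*\), which is impossible. So we may assume that \(C^*=\Id\), and that each \(\pi\in\Pi\) moves exactly \(q+1\) points, including three specified ones. In particular, \(|\Pi|=o(\beta)\).

A member of \(\cA\) that moves exactly \(q\) points must move a point moved by \(\pi\), for each \(\pi\in\Pi\). If two members of \(\Pi\) have different sets of moved points, then at most \((q+o(1))\beta\) sets of size \(q\) meet both. This gives \(|\cA|\le(qd_q+d_{q-1}+o(1))\beta<|\cH_q|\), a contradiction. So all members of \(\Pi\) move the same points. Hence \(\cA\) is contained in a copy of \(\cH_q\), and so equals it.
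\end{proof}

\noindent\textit{Remark.} If \(t\ge n-3\), then every \(t\)-intersecting family \(\cA\) lies in a copy of a Frankl family. This is clear for \(u\le2\), when \(|\cA|\le2\). Let \(u=3\). Two members of \(\cA\) differ by a transposition if their parities differ, and by a 3-cycle otherwise. There are three cases.
\begin{itemize}
\item Some parity occurs exactly once. Translate that member to \(\Id\). The others are transpositions forming a star or a triangle, so \(\cA\) lies in a copy of \(\cF_1\) or \(\cF_0\).
\item Both parities occur at least twice. We may assume that \(\Id,(1\ 2),(1\ 3)\in\cA\). Any other even member is a 3-cycle on \([3]\), and it forces all odd members to permute \([3]\) too.
\item Only one parity occurs. We may assume that \(\Id\in\cA\). The other members are 3-cycles, any two of which are mutually inverse or share an off-diagonal cell. If two are inverse, all move the same three points. If not, all share one such cell, and \(\cA\) lies in a copy of \(\{\Id\}\cup\{(1\ 2\ x):x>2\}\), which is a copy of \(\cF_1\).
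\end{itemize}

We can now answer the question of \cite{Ellis} for every \(t\).

\begin{corollary}\label{cor:nontrivial}
For all \(n\) above an absolute constant and all \(1\le t\le n-4\), the largest \(t\)-intersecting families in \(S_n\) not contained in a \(t\)-coset are exactly the copies of the largest of the families \(\cD,\cF_1,\cF_2,\ldots,\cF_{\lfloor u/2\rfloor}\). The family \(\cD\) is among them if and only if
\[u!-d_u-d_{u-1}+t\ge(t+2)(u-1)!-(t+1)(u-2)!.\]
This holds for \(t\le\frac{e-1}{2e-1}n-O(1)\) and fails for \(t\ge\frac{e-1}{2e-1}n+O(1)\).
\end{corollary}

\begin{proof}
Each listed family contains \(\Id\) and has no common fixed point, so it lies in no \(t\)-coset. Let \(\cA\) be a largest \(t\)-intersecting family lying in no \(t\)-coset. If it lies in a copy of some \(\cF_r\), then \(r\ge1\) and it equals that copy. Otherwise \(|\cA|\le h\). By the last sentence of Theorem \ref{thm:main} and the maximality of \(|\cA|\), no \(r\ge1\) attains \(h\). So \(\cA\) is a copy of \(\cH_0=\cD\).

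The displayed inequality says that \(|\cD|\ge|\cF_1|\). For large \(n\) it fails if \(t>0.7u\), since \(0.7>1-1/e\). Suppose \(t\le0.7u\). After division by \((u-2)!\), the inequality reads \((1-1/e)u^2\ge tu+O(u)\), which gives the stated threshold. Moreover, for \(s+2r=u\), the ratio \eqref{eq:r3} is at most \((t+6)/(2u-2)<1/2\) when \(r=1\), and at most \(4(t/3+2)/u<1\) when \(r\ge2\). Hence \(|\cF_r|\le w(u-2,1)/2<|\cF_1|\) for all \(r\ge2\), and only \(\cF_1\) competes with \(\cD\).
\end{proof}

\section{The Alternating Group}\label{sec:alt}

Let \(\Gamma\) denote either \(A_n\) or \(S_n\setminus A_n\); double translation permutes these two sets. Call the pair \((r,\Gamma)\) \emph{admissible} if \(\cE_r\) meets \(\Gamma\). Both choices of \(\Gamma\) are admissible if \(r\ge3\), and exactly one is if \(r\le2\). Let \(h'\) be the maximum of \(|\cH_r\cap\Gamma|\) over admissible pairs.

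\begin{theorem}\label{thm:alt}
Suppose \(n-t\) exceeds a suitable absolute constant. If \(\cA\subset A_n\) is \(t\)-intersecting and lies in no copy of a Frankl family, then \(|\cA|\le h'\). The families attaining this bound are exactly the copies in \(A_n\) of the families \(\cH_r\cap\Gamma\) with \((r,\Gamma)\) admissible and \(|\cH_r\cap\Gamma|=h'\). Furthermore, every largest \(t\)-intersecting family in \(A_n\) is the intersection of \(A_n\) with a copy of a Frankl family.
\end{theorem}

\begin{proof}
Consider the permutations of \(N\) points that avoid a matching of \(i\) cells. The number of even ones minus the number of odd ones is the determinant of the all-ones matrix with those cells set to zero. This determinant is \(0\) if \(i\le N-2\), is \(\pm1\) if \(i=N-1\), and is \(\pm(N-1)\) if \(i=N\). So for large \(N\), at least \(N!/7\) of these permutations have each parity.

Every lower bound on a number of boundary permutations in Lemmas \ref{lem:count} and \ref{lem:estimates} and in Claims 1--3 counts a disjoint union of such sets, on \(N\) or \(N-1\) points. These bounds therefore hold inside either \(\Gamma\), with smaller constants. Every \(r\) occurs in an admissible pair, and both pairs are admissible for \(r=\lfloor u/2\rfloor\). So the proof of Lemma \ref{lem:estimates} gives (i)--(iv) with \(h'\) in place of \(h\), and with \(B(\Id,u-1)\), \(\cH_r\) and \(\cF_r\) intersected with \(\Gamma\). In (ii), either \(\Gamma\) may be used; in (iv), the pair is admissible. By (iv) and Lemma \ref{lem:sharp}, the bound \(h'\) is attained by the stated families, and it is less than some \(|\cF_r\cap\Gamma|\). Thus the last sentence of the theorem will follow from the rest.

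Let \(\cA\subset A_n\) be \(t\)-intersecting, lie in no copy of a Frankl family, and have \(|\cA|\ge h'\). We follow the proof of Proposition \ref{prop:large}, writing \(\Gamma\) for the coset that contains \(\cA\) after each double translation. As there, Theorem \ref{thm:balls} yields an \(r\) with \(0<|\Pi|\le n^{-3}h'\), \(w\ge h'/2\) and \(ru\le\Lambda m\).

Let \(g_\Gamma\) count the boundary permutations in \(\Gamma\) with \(Y\ge1\). We need \eqref{eq:key} with \(g_\Gamma\) in place of \(g\), whichever coset \(\Gamma\) is. For admissible \((r,\Gamma)\), it follows as before. Otherwise \(r\le2\), so \(s\ge2\), and multiplying by a transposition of \(S\) shows that \(\cF_r\) has equally many members of each parity. By the determinant count, the numbers of even and odd members of \(\cF_r\setminus\cH_r\) differ by at most \(zN\le n^3\le n^{-3}w\). Comparing with the admissible coset, we get
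\[h'\ge|\cH_r\cap\cF_r\cap\Gamma|-n^{-3}w.\]
Hence \(|\cZ|\ge g_\Gamma-|\Pi|-n^{-3}w\ge g_\Gamma-3n^{-3}w\), as needed.

Claims 1--3 now apply with all boundary permutations counted inside \(\Gamma\). In the case \(r=0\) of Claim 1, the two bounds become \(|\cZ|\le w/4\) and \(g_\Gamma\ge0.3w\). The upper bound on \(\sum Y'\) is unchanged. We conclude that \(\cA\subset\cH_r\cap\Gamma\) and \(\emptyset\ne\Pi\subset\cE_r\cap\Gamma\). So \((r,\Gamma)\) is admissible, and \(\cA=\cH_r\cap\Gamma\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, \emph{J. Combin. Theory Ser. A} 76 (1996).

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021).

\bibitem{DF} M. Deza and P. Frankl, On the maximum number of permutations with given maximal or minimal distance, \emph{J. Combin. Theory Ser. A} 22 (1977).

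\bibitem{Ellis} D. Ellis, Stability for \(t\)-intersecting families of permutations, \emph{J. Combin. Theory Ser. A} 118 (2011); arXiv:0807.3115.

\bibitem{EFP} D. Ellis, E. Friedgut and H. Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem{EL} D. Ellis and N. Lifshitz, Approximation by juntas in the symmetric group, and forbidden intersection problems, \emph{Duke Math. J.} 171 (2022).

\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960).

\bibitem{Frankl} P. Frankl, A stability result for families with fixed diameter, \emph{Combin. Probab. Comput.} 26 (2017).

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021).

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 18 (1967).

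\bibitem{KKLS} N. Keller, A. Kupavskii, N. Lifshitz and O. Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.

\bibitem{KLMS} N. Keller, N. Lifshitz, D. Minzer and O. Sheinfeld, On \(t\)-intersecting families of permutations, \emph{Adv. Math.} 445 (2024).

\bibitem{Kup} A. Kupavskii, An almost complete \(t\)-intersection theorem for permutations, arXiv:2405.07843.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024).

\bibitem{Sae} P. Saengrungkongka, Extremal \(t\)-intersecting families of permutations for large \(t\), arXiv:2605.26051.

\bibitem{WL} J. Wen and B. Lv, Sharp stability for cross \(t\)-intersecting families of permutations in the linear range, arXiv:2609.14409.

\end{thebibliography}

\end{document}
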